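# A short proof of the Fine–Herfray theorem on ambient surfaces and conformal geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine and Herfray proved that a curve in a conformal manifold bounds a unique formal surface in the Poincaré–Einstein space that is critical for renormalised area. They showed that this surface detects the conformal parametrisations of the curve, and whether the curve is a conformal geodesic. We give a short, elementary proof of all three statements. We choose a boundary metric in which the curve is a unit-speed geodesic. The surface is then the vertical cylinder over the curve, up to an error of fourth order, and its geometry can be read off directly.

## 1. The theorem

All objects are smooth up to the boundary, and all estimates are locally uniform along it.

**The metric.** Let $(X,[h])$ be a Riemannian conformal manifold of dimension $n\ge2$. Let $P$ be the Schouten tensor of $h$; for $n=2$ it is supplied by a Möbius structure. We write $P(V)$ for the vector dual to $P(V,\cdot)$. If $\hat h=e^{2\omega}h$, then

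$$
\hat\nabla_VV=\nabla_VV+2\,d\omega(V)V-|V|^2\operatorname{grad}\omega,\qquad
\hat P=P-\nabla d\omega+d\omega^2-\tfrac12|d\omega|^2h. \tag{1}
$$

Let $(Y,g)$ be a smooth representative of the formal Poincaré–Einstein space of $X$ [FG]. Each $h\in[h]$, even one defined only locally, identifies $Y$ near its boundary with a neighbourhood of $X\times\{0\}$ in $X\times[0,\infty)_x$, so that

$$
g=x^{-2}\bar g,\qquad \bar g=dx^2+h_x,\qquad h_x=h-x^2P+O(x^3). \tag{2}
$$

This is the only property of $g$ that we use.

**Curves.** Let $u:I\to X$ parametrise an embedded curve $\gamma$, where $I$ is an open interval or a circle. Put

$$
v=\nabla_{\dot u}\big(|\dot u|^{-2}\dot u\big),\qquad
E=|\dot u|^{-1}\nabla_{\dot u}\big(|\dot u|v\big)+\tfrac12|v|^2\dot u-P(\dot u).
$$

The map $u$ is a *conformal parametrisation* if $\langle E,\dot u\rangle=0$. The curve $\gamma$ is a *conformal geodesic* if the normal part $E^\perp$ vanishes. These are the tangential and normal parts of the third-order equation of Bailey and Eastwood [BE], in the form used in [FH, §2.2].

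**Surfaces.** A *filling* of $\gamma$ is a germ along $\gamma$ of a surface $\Sigma\subset Y$ that meets $X$ orthogonally in $\gamma$. A *formal filling* is the infinite jet of a filling. A *variation* is a smooth, compactly supported deformation $\Sigma_\lambda$ through surfaces orthogonal to $X$. It is allowed to move $\gamma$. The renormalised area [GW] is

$$
\mathcal A(\Sigma)=\lim_{\varepsilon\to0}\Big(\operatorname{Area}_g(\Sigma\cap\{x\ge\varepsilon\})-\varepsilon^{-1}\operatorname{Length}_h(\Sigma\cap X)\Big).
$$

For germs, only the differences $\mathcal A(\Sigma_\lambda)-\mathcal A(\Sigma)$ are meaningful. They do not depend on $h$.

As in [FH, §3.2], a filling is *formally critical* if it is minimal to infinite order and the first variation of $\mathcal A$ has no boundary term. That is, its mean curvature vector $H$ is $O(x^\infty)$, and $\delta\mathcal A=-\int_\Sigma g(H,V)\,dA$ for every variation, where $V$ is the variation field.

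An *extension* of $u$ is a diffeomorphism $U$ from a neighbourhood of $I\times\{0\}$ in $I\times[0,\infty)$ onto a neighbourhood of $\gamma$ in the filling, with $U(s,0)=u(s)$. Put $g_{\rm hyp}=t^{-2}(ds^2+dt^2)$.

**Theorem** (Fine–Herfray [FH, Theorems 1–3]).

**(A)** *The curve $\gamma$ has exactly one formally critical formal filling $\Sigma_\gamma$.*

**(B)** *Every parametrisation $u$ has an extension to $\Sigma_\gamma$ with $|U^*g-g_{\rm hyp}|_{g_{\rm hyp}}=O(t^2)$. It has one with $|U^*g-g_{\rm hyp}|_{g_{\rm hyp}}=O(t^3)$ if and only if $u$ is a conformal parametrisation.*

**(C)** *For any extension as in (B), the second fundamental form $K$ of $\Sigma_\gamma$ satisfies*

$$
|K|_g=\sqrt2\,|\dot u|\,|E^\perp|\,t^2+O(t^3).
$$

*Thus $|K|_g=O(t^2)$ always, and $|K|_g=O(t^3)$ if and only if $\gamma$ is a conformal geodesic.*

When $g$ is canonical only to finite order, as for even $n\ge4$, the surface $\Sigma_\gamma$ is canonical to at least that order.

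## 2. Earlier proofs and what is new

Fine and Herfray work with an arbitrary $h$. They construct isothermal coordinates to third order, and then expand a normal frame, the Christoffel symbols and the second fundamental form. For (A) they quote the indicial roots of the minimal surface equation from [AM, GR] and compute the first variation using the normal frame. Their second, shorter proof of (C) starts from the same isothermal expansion. It also needs the ambient metric and its relation to tractor calculus.

Kuo [K] extends these expansions to indefinite signature. Matsumoto [M] obtains a more streamlined variant by expanding harmonic maps from the hyperbolic plane, in place of critical surfaces. The ingredients of (A) are also part of a general theory: see [GW, GR] for the asymptotics of minimal submanifolds, and [AM, MK] for the first variation of renormalised area.

Our starting point is classical. Any curve is a geodesic for some metric in the conformal class, and in that metric the conformal geodesic equation is a condition on $P$. See [BE], [B] and [EZ, Lemma 2 and Theorem 1], and compare the minimal scales of [CGS].

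What is new, to my knowledge, is the proof of the whole theorem obtained by writing (2) in such a metric, adapted to the parametrisation as well as to the curve. Parts (A) and (B) then follow from one $2\times2$ Gram matrix, and (C) from three covariant derivatives. The proof needs no isothermal coordinates, normal-frame expansion, tractors or ambient metric. It quotes no result on minimal surface asymptotics or on the variation of renormalised area.

The proof occupies §§3–6. The appendix is not needed for it. There we verify the standard facts about changes of $h$ recalled in §1, and recover the explicit expansion of [FH].

## 3. The adapted metric

**Lemma.** *Near $\gamma$ there is a metric $\hat h\in[h]$ for which $u$ is a unit-speed geodesic and $\hat P(\dot u,\cdot)=-h(E,\cdot)$.*

*Proof.* The definition of $v$ gives

$$
\langle v,\dot u\rangle=-\tfrac{d}{ds}\log|\dot u|,\qquad
|\dot u|^2v=\nabla_{\dot u}\dot u+2\langle v,\dot u\rangle\dot u .
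$$

Define $\omega$ on a tubular neighbourhood of $\gamma$ by

$$
\omega(\exp_{u(s)}\nu)=-\log|\dot u(s)|+\langle v(s),\nu\rangle\qquad(\nu\perp\dot u).
$$

Then $u$ has unit speed for $\hat h=e^{2\omega}h$. By the first identity, $\operatorname{grad}\omega=v$ along $\gamma$. By the second identity and (1), $\hat\nabla_{\dot u}\dot u=0$. Finally, (1) shows that $\hat P(\dot u,\cdot)$ is $h$-dual to

$$
P(\dot u)-\nabla_{\dot u}v+\langle v,\dot u\rangle v-\tfrac12|v|^2\dot u=-E. \qquad\square
$$

**From now on we use this metric in (2) and drop the hats.** Put

$$
T=\dot u,\qquad \kappa=-P(T,T),\qquad N=-P(T)^\perp .
$$

By the Lemma,

$$
\kappa=\langle E,\dot u\rangle,\qquad |N|=|\dot u|\,|E^\perp|, \tag{3}
$$

where the right-hand sides are computed in the original metric.

Choose an orthonormal normal frame along $\gamma$, and let $(s,y)$, with $y\in\mathbb R^{n-1}$, be the associated Fermi coordinates. (For a closed curve the frame may close up only modulo a constant orthogonal matrix. This affects nothing below.) At $y=0$ the matrix of $h$ is the identity, and $\partial_yh_{ss}=0$ because $u$ is a geodesic.

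A filling of $\gamma$ is a graph $y=f(s,x)$ with $f(s,0)=0$. Orthogonality means $f_x(s,0)=0$, so the Taylor series of $f$ is

$$
f\sim\sum_{k\ge2}f_k(s)\,x^k .
$$

The tangent plane is spanned by $\partial_s+p\cdot\partial_y$ and $\partial_x+q\cdot\partial_y$, where $p=f_s$ and $q=f_x$.

Give $x,q$ weight 1 and $y,p$ weight 2, so that on a filling each vanishes to order at least its weight. Write $W_m$ for any smooth function of $(s,x,y,p,q)$ whose Taylor series in $(x,y,p,q)$ has only monomials of weight at least $m$. Put

$$
\ell(s,x)^2=h_x(T,T)=1+\kappa x^2+O(x^3).
$$

By (2), the coefficients of $h_x$ are $\delta_{ij}+W_2$. Moreover $(h_x)_{ss}-\ell^2=W_4$, since this difference vanishes at $y=0$ and has no monomial $y^a$ or $xy^a$. The $\bar g$-Gram matrix of the two tangent vectors is therefore

$$
\begin{pmatrix}\ell^2+W_4&W_3\\ W_3&1+|q|^2+W_4\end{pmatrix}. \tag{4}
$$

## 4. Proof of (A)

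The area element is $x^{-2}L\,ds\,dx$, where $L$ is the square root of the Gram determinant. It is even in $q$, and by (4),

$$
L=\ell+\tfrac12|q|^2+R,\qquad R=W_4 .
$$

**The minimal surface equation.** The Euler–Lagrange expression of the area, multiplied by $x^2$, is

$$
M(f)=x^2\partial_x(x^{-2}L_q)+\partial_sL_p-L_y=f_{xx}-\frac2xf_x+B(f),
$$

where

$$
B(f)=\Big(\partial_x-\frac2x\Big)R_q+\partial_sR_p-R_y .
$$

Here $\partial_s$ and $\partial_x$ act after $f$ has been substituted. The usual first variation formula for area gives the pointwise identity

$$
g(H,\varphi\cdot\partial_y)\,dA=x^{-2}M(f)\cdot\varphi\;ds\,dx. \tag{5}
$$

Hence $H=O(x^\infty)$ if and only if $M(f)=O(x^\infty)$.

When $f$ is substituted into a monomial of weight $m$, the result is $O(x^m)$, and $f_j$ appears only from order $x^{m+j-2}$ on. We have $R_q=W_3$ and $R_p,R_y=W_2$. So $B(f)=O(x^2)$, and $f_j$ appears in $B(f)$ only from order $x^j$ on. The coefficient of $x^{k-2}$ in $M(f)=0$ thus reads

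$$
k(k-3)f_k=
\begin{cases}
0,&k=2,3,\\
\text{an expression in }f_2,\dots,f_{k-2}\text{ and their derivatives},&k\ge4.
\end{cases} \tag{6}
$$

So the formal solutions have $f_2=0$, and there is exactly one for each choice of $f_3$. By Borel's lemma, each is the jet of a filling.

**The boundary term.** Let $f$ be such a solution. A variation is a family of graphs $f^\lambda$ with $f^\lambda_x(s,0)=0$. Let $\varphi=\partial_\lambda f^\lambda|_{\lambda=0}$, and let $D^\lambda(s,x)$ be the compactly supported difference between the values of $L$ on $f^\lambda$ and on $f$.

At $x=0$ we have $\partial_xD^\lambda=0$, because $\partial_xh_x$ and $f^\lambda_x$ vanish there and $L$ is even in $q$. Hence the integrand in

$$
\mathcal A(\Sigma_\lambda)-\mathcal A(\Sigma)=\int_0^\infty\!\!\int_I\frac{D^\lambda(s,x)-D^\lambda(s,0)}{x^2}\,ds\,dx
$$

is smooth up to $x=0$, and we may differentiate under the integral sign. The subtracted term contributes nothing, since $\int_ID^\lambda(s,0)\,ds$ is the change in length of the geodesic $\gamma$. Integrating by parts on $\{x\ge\varepsilon\}$ gives

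$$
\delta\mathcal A=-\lim_{\varepsilon\to0}\Big(\iint_{x\ge\varepsilon}x^{-2}M(f)\cdot\varphi\,ds\,dx+\varepsilon^{-2}\!\int_{x=\varepsilon}L_q\cdot\varphi\,ds\Big).
$$

Now $L_q=f_x+R_q=3f_3x^2+O(x^3)$, so by (5),

$$
\delta\mathcal A=-\int_\Sigma g(H,V)\,dA-3\int_If_3(s)\cdot\varphi(s,0)\,ds .
$$

Since $\varphi(\cdot,0)$ is an arbitrary compactly supported function, the filling is formally critical exactly when $f_3=0$. This proves (A), and shows that $\Sigma_\gamma$ is the graph of a function

$$
f=O(x^4). \tag{7}
$$

Equation (6) for $f_k$ involves only Taylor coefficients of $h_x$ of order less than $k$. So $\Sigma_\gamma$ is determined at least as far as $g$ is. $\square$

## 5. Proof of (B)

By (4) and (7), the induced metric on $\Sigma_\gamma$ is

$$
x^{-2}\big(dx^2+(1+\kappa x^2)\,ds^2+O(x^3)\big). \tag{8}
$$

So the extension defined by $t=x$ has error $O(t^2)$, and has error $O(t^3)$ if $\kappa=0$.

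Conversely, in the coordinates $(s,x)$ on $\Sigma_\gamma$, any extension has the form $U(s,t)=(\sigma,te^w)$. Here $\sigma$ and $w$ are smooth functions of $(s,t)$, and $\sigma(s,0)=s$. By (8),

$$
t^2\,U^*g=(dt+t\,dw)^2+(e^{-2w}+\kappa t^2)\,d\sigma^2+O(t^3).
$$

Suppose that this equals $dt^2+ds^2+O(t^3)$, and compare coefficients.

1. The $ds^2$ coefficient at $t=0$ gives $w=O(t)$.
2. The $ds\,dt$ coefficient then gives $\sigma_t=O(t^2)$, so $\sigma=s+O(t^3)$.
3. The $dt^2$ coefficient gives $(1+tw_t)^2=1+O(t^3)$, so $w=O(t^3)$.
4. The $ds^2$ coefficient now reads $1+\kappa t^2=1+O(t^3)$, so $\kappa=0$.

By (3), $\kappa=0$ means that $u$ is a conformal parametrisation. $\square$

## 6. Proof of (C)

Let $\bar K$ be the second fundamental form of $\Sigma_\gamma$ for $\bar g$. The conformal change $g=x^{-2}\bar g$ gives

$$
K=\bar K+x^{-1}\,\bar g|_{\Sigma_\gamma}\otimes(\partial_x)^\perp,\qquad |K|_g=x\,|K|_{\bar g}.
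$$

The vector $\partial_x+f_x\cdot\partial_y$ is tangent and $f_x=O(x^3)$. Hence $(\partial_x)^\perp=O(x^3)$ and $K=\bar K+O(x^2)$.

By (7), $f$ and its first two derivatives are $O(x^2)$. So, modulo $O(x^2)$, we may compute $\bar K$ on the cylinder $y=0$. There, using $\bar g=dx^2+h_x$ and $\nabla_TT=0$, we find

$$
\begin{aligned}
\bar\nabla_{\partial_x}\partial_x&=0,\\
\bar\nabla_{\partial_s}\partial_x&=\tfrac12h_x^{-1}(\partial_xh_x)(T)=-xP(T)+O(x^2),\\
\bar\nabla_{\partial_s}\partial_s&=\nabla^{h_x}_TT-\tfrac12(\partial_xh_x)(T,T)\,\partial_x=-x\kappa\,\partial_x+O(x^2).
\end{aligned}
$$

Taking normal parts gives

$$
K=x\,(ds\otimes dx+dx\otimes ds)\otimes N+O(x^2),\qquad
|K|_g=\sqrt2\,|N|\,x^2+O(x^3).
$$

Step 1 of §5 applies to every extension with error $O(t^2)$, and gives $x=t+O(t^2)$. Together with (3), this proves (C). $\square$

## Appendix. Changing the boundary metric

Suppose that (2) holds for one metric $h$, now arbitrary, and let $\hat h=e^{2\omega_0}h$. Following Graham and Lee [GL, Lemma 5.2], extend $\omega_0$ to the solution $\omega$ of the noncharacteristic first-order equation

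$$
2\omega_x+x|d\omega|_{\bar g}^2=0 .
$$

Then $\hat x=e^\omega x$ has unit gradient for $\hat x^2g$. Its gradient lines give a product structure in which $\hat x^2g=d\hat x^2+\hat h_{\hat x}$. The equation also gives

$$
\omega=\omega_0-\tfrac14x^2|d\omega_0|^2+O(x^4). \tag{9}
$$

**The form (2) holds for $\hat h$.** The conformal change formula for Hessians and the equation for $\omega$ give

$$
\hat x^{-1}\operatorname{Hess}_{\hat x^2g}\hat x
=x^{-1}\operatorname{Hess}_{\bar g}x+\operatorname{Hess}_{\bar g}\omega-d\omega^2+\tfrac12|d\omega|^2_{\bar g}\,\bar g .
$$

We have $\operatorname{Hess}_{\bar g}x=\frac12\partial_xh_x$, and likewise with hats. So the right side is smooth, and by (1) it restricts to $-\hat P$ on $TX$. Therefore $\hat h_{\hat x}=\hat h-\hat x^2\hat P+O(\hat x^3)$. The Einstein equation was not used, so this covers every Möbius structure when $n=2$.

**Renormalised area is unchanged.** On a filling, $\omega=\omega_0|_\gamma+O(x^2)$. The area element is $x^{-2}(1+O(x^2))\,dl\,dx$, where $dl$ is $h$-arclength on $\gamma$. Replacing the cutoff $x\ge\varepsilon$ by $\hat x\ge\varepsilon$ therefore adds

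$$
\varepsilon^{-1}\int_\gamma(e^{\omega_0}-1)\,dl+O(\varepsilon)
$$

to the area. In the limit this cancels the change in the length term.

**The expansion of [FH, Theorems 4 and 5].** Let $\hat h$ be the adapted metric of §3. Substituting $\hat x=t+\frac16\kappa t^3$ in (8) gives

$$
t^2U^*g=\big(1+\tfrac23\kappa t^2\big)(ds^2+dt^2)+O(t^3).
$$

By (7), $\Sigma_\gamma$ is swept out, modulo $O(x^4)$, by the gradient lines of $\hat x$ that start on $\gamma$. In any local coordinates $z$ on $X$, these lines satisfy $dz/dx=xv+O(x^3)$, so $z=u+\frac12x^2v+O(x^4)$. Along them, (9) gives $\omega=-\log|\dot u|+\frac14x^2|v|^2+O(x^4)$. Since $x=e^{-\omega}\hat x$, we obtain

$$
x=t|\dot u|+t^3\Big(\tfrac16\kappa|\dot u|-\tfrac14|\dot u|^3|v|^2\Big)+O(t^4),\qquad
z=u+\tfrac12t^2|\dot u|^2v+O(t^4).
$$

This is Fine and Herfray's expansion of $\Sigma_\gamma$ for an arbitrary boundary metric.

## References

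- **[AM]** S. Alexakis and R. Mazzeo, *Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds*, Comm. Math. Phys. 297 (2010); arXiv:0802.2250.
- **[BE]** T. N. Bailey and M. G. Eastwood, *Conformal circles and parametrizations of curves in conformal manifolds*, Proc. Amer. Math. Soc. 108 (1990), 215–221.
- **[B]** F. Belgun, *Geodesics and submanifold structures in conformal geometry*, arXiv:1411.4404.
- **[CGS]** S. N. Curry, A. R. Gover and D. Snell, *Conformal submanifolds, distinguished submanifolds, and integrability*, arXiv:2309.09361.
- **[EZ]** M. Eastwood and L. Zalabová, *Special metrics and scales in parabolic geometry*, arXiv:2002.02199.
- **[FG]** C. Fefferman and C. R. Graham, *The Ambient Metric*, Annals of Mathematics Studies 178, Princeton University Press, 2012.
- **[FH]** J. Fine and Y. Herfray, *An ambient approach to conformal geodesics*, arXiv:1907.02701.
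- **[GL]** C. R. Graham and J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991), 186–225.
- **[GR]** C. R. Graham and N. Reichert, *Higher-dimensional Willmore energies via minimal submanifold asymptotics*, arXiv:1704.03852.
- **[GW]** C. R. Graham and E. Witten, *Conformal anomaly of submanifold observables in AdS/CFT correspondence*, Nuclear Phys. B 546 (1999), 52–64.
- **[K]** T.-M. Kuo, *Conformal circles and local diffeomorphisms*, arXiv:2210.05864.
- **[MK]** J. Marx-Kuo, *Variations of renormalized volume for minimal submanifolds of Poincaré–Einstein manifolds*, arXiv:2111.04294.
- **[M]** Y. Matsumoto, *Asymptotic Dirichlet problem for harmonic maps and conformal geodesics*, arXiv:2404.02895.
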